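\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\epsilon}

\title{Surgery obstructions and torus knot semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue the exterior of a torus knot to a copy of itself, or of its mirror image, so that meridians and Seifert fibers are exchanged. Sivek and Zentner proved that the result is not Dehn surgery on a knot in $S^3$, provided that the product of the parameters avoids a set of density zero. We determine exactly which of these manifolds are surgeries. Apart from one known family of half-integral surgeries, there are six. We also construct an infinite family of integral surgeries which are unions of two torus knot exteriors, and in which every nontrivial torus knot appears.
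\end{abstract}

\maketitle

\section{Introduction}

A 3-manifold obtained by Dehn surgery on a knot in $S^3$ has a fundamental group of weight one. The converse fails, and even in a simple family of manifolds it can be difficult to decide which members are surgeries. For lens spaces this was done by Greene \cite{greene-lens}.

Here we consider the graph manifolds $Y(T_{a,b},T_{c,d})$ of Motegi \cite{motegi}. Each is a union of two nontrivial torus knot exteriors, with the meridian on either side identified with the Seifert fiber on the other. Sivek and Zentner \cite{sz} observed that their groups have weight one, and proved that those arising from non-integral surgery are exactly the manifolds $\pm Y(T_{l,lm-1},T_{2,-(2m-1)})$.

The main results of \cite{sz}, Theorems 1.2 and 1.3 there, say that $Y(T_{a,b},T_{-a,b})$ with $a,b>2$ and $Y(T_{a,b},T_{a,b})$ are not surgeries of any slope, as long as $|ab|$ avoids certain sets of density zero. These sets come from the linking form, which says nothing about the remaining parameters. We settle all of the parameters in both families.

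\begin{theorem}\label{thm:minus}
Let $a>b\geq2$ be coprime. Then $Y(T_{a,b},T_{-a,b})$ is Dehn surgery on a knot in $S^3$ if and only if either $b=2$ or
\[ (a,b)\in\{(5,3),\ (8,3),\ (8,5),\ (13,5)\}. \]
\end{theorem}

\begin{theorem}\label{thm:plus}
Let $a>b\geq2$ be coprime. Then $Y(T_{a,b},T_{a,b})$ is Dehn surgery on a knot in $S^3$ if and only if $(a,b)$ is $(3,2)$ or $(7,2)$.
\end{theorem}

Three parts of these statements were already known, besides the density results. In Theorem~\ref{thm:minus}, the manifolds with $b=2$ are half-integral surgeries on Eudave-Mu\~noz knots \cite[Remark~1.5]{sz}, and the case $(5,3)$ was realized by McCoy \cite[\S6]{sz}. In Theorem~\ref{thm:plus}, the cases with $b=2$ and $a\neq3,7$ were excluded in \cite[Theorem~1.7]{sz}, using changemakers and a computer search.

McCoy's example disproved the conjecture in \cite{sz} that no $Y(T_{a,b},T_{c,d})$ is an integral surgery. Once the two torus knots are allowed to differ, the conjecture fails infinitely often.

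\begin{theorem}\label{thm:family}
Let $T_{a,b}$ and $T_{c,d}$ be nontrivial torus knots, with parameters of any sign. If
\[ ac-ad-bc=\pm2, \]
then $Y(T_{a,b},T_{c,d})$ is integral surgery on a knot in $S^3$. For each $T_{a,b}$ there are infinitely many such $T_{c,d}$.
\end{theorem}

For example, this applies to $Y(T_{3,2},T_{3d+2,d})$ for all odd $d\geq3$. We do not classify the surgeries among all of the $Y(T_{a,b},T_{c,d})$, and that problem remains open.

Our obstruction, unlike the density results of \cite{sz}, depends on Heegaard Floer homology. If one of these manifolds is an integral surgery, then translating its Reidemeister torsion by the class of the dual knot changes each coefficient by less than $1$. Bounds of this kind underlie the work of Turaev \cite{turaev-function}, Rasmussen \cite{rasmussen}, and Ni and Wu \cite{ni-wu} on the rational genus. We convert this bound into a statement about how evenly the semigroup generated by $a$ and $b$ is distributed. That forces the dual class to have a special form, and the linking form then gives Diophantine equations which can be handled without a computer. The constructions use closed chain links, as in Baker's descriptions of the Berge knots \cite{baker} and the work of Martelli, Petronio, and Roukema \cite{mpr}.

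\subsection*{Organization}
Section~\ref{sec:torsion} derives the obstruction, and Section~\ref{sec:estimates} proves the estimates on semigroups needed to apply it. Section~\ref{sec:obstruction} uses these to rule out integral surgeries. Section~\ref{sec:chains} constructs the surgeries which do exist and completes the proofs of the three theorems.

\section{An obstruction from Reidemeister torsion}\label{sec:torsion}

In Sections~\ref{sec:torsion}--\ref{sec:obstruction} we fix coprime integers $a>b\geq3$ and a sign $\eps=\pm1$, and we set $Y=Y(T_{a,b},T_{\eps a,b})$ and
\[ P=ab,\quad N=a+b,\quad F=P-N,\quad g=\tfrac12(F+1),\quad n=P^2-\eps. \]
In these sections $\{p,q\}=\{a,b\}$. We write $\|x\|_p$ for the distance from $x$ to $p\Z$, and $\osc f=\max f-\min f$. An integer is \emph{special} if it is divisible by $a$ or $b$, and \emph{generic} otherwise.

\subsection{The semigroup}

Let $S=\{ia+jb\mid i,j\geq0\}$, and call the integers outside $S$ \emph{gaps}. Let $\chi$ equal $\frac12$ on $S$ and $-\frac12$ on the gaps, and let $h(y)$ be the number of elements of $S$ less than $y$. Define
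\[ \psi_p(x)=\frac{p-1}{2p}-\frac jp,\qquad\text{where } x\equiv jq \pmod p,\quad 0\leq j<p. \]
Suppose that $-N<x<P$, and write $x\equiv ia+jb\pmod P$ with $0\leq i<b$ and $0\leq j<a$. Then $ia+jb$ equals $x$ if $x\in S$, and $x+P$ otherwise. This gives Popoviciu's classical formula
\begin{equation}\label{eq:pop}
\chi(x)=\frac{x-F/2}{P}+\psi_a(x)+\psi_b(x),\qquad -N<x<P.
\end{equation}
We have $\psi_p(F-x)=-\psi_p(x)$ and $\chi(F-x)=-\chi(x)$ for all $x$, and $F$ is the largest gap. If $0<x<P$ is generic, then exactly one of $x$ and $P-x$ is a gap.

Let $\rho\in(0,P)$ be a non-integer and put $\kappa=\rho/P$. We call $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$ the \emph{windows} of $\rho$. For a window $A$ with $0<A<P$, set
\[ W_A(y)=h(y)-h(y-A),\qquad U_{A,p}(y)=\sum_{y-A\leq x<y}\psi_p(x), \]
\[ D_A(y)=W_A(y)-\tfrac A2-\kappa\left(y-g-\tfrac A2\right). \]
The function $U_{A,p}$ has period $p$, and vanishes if $p\mid A$. By \eqref{eq:pop},
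\begin{equation}\label{eq:D}
D_A(y)=U_{A,a}(y)+U_{A,b}(y)+\frac{A-\rho}{P}\left(y-g-\tfrac A2\right),\qquad A-N<y\leq P.
\end{equation}

An integer $x$ with $A-N<x<P$ is a \emph{rise} for $A$ if $x\in S$ and $x-A\notin S$. Equivalently, $W_A(x+1)=W_A(x)+1$. An integer $y\in[A-N+2,P-1]$ is a \emph{top} if $y-1$ is a rise, and a \emph{bottom} if $y$ is a rise. The interval $[A-N+1,\max(0,A-a)]$ always contains a rise, namely a nonnegative multiple of $b$, so tops exist.

The reflection $y\mapsto2g+A-y$ negates $D_A$ and $U_{A,p}$, and it exchanges tops with bottoms. We may therefore define
\[ M_\rho(A)=\max_{\text{tops}}D_A=-\min_{\text{bottoms}}D_A,\qquad E_\rho(A)=2M_\rho(A)-|\rho-A|(1-\kappa). \]

\subsection{The torsion of $Y$}

Let $s,t\in H=H_1(Y)$ be the two meridians. By \cite[\S2]{sz}, the group $H$ is cyclic of order $n$, each of $s$ and $t$ generates it, and $s$ has self-linking $-P/n$. Sending the standard basis of $\Z^2$ to $s,t$ identifies $H$ with $\Z^2/\Lambda$, where $\Lambda$ is spanned by $(P,-1)$ and $(-\eps,P)$.

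Let $\Sigma\in\Q[H]$ be the sum of the elements of $H$. The Reidemeister torsion of $Y$ over the ring $\Q[H]/(\Sigma)$ is well defined up to multiplication by $\pm H$. It is multiplicative under gluing along a torus. The exterior of a knot $K$ with meridian $u$ contributes $\Delta_K(u)/(1-u)$, and a solid torus with core $u$ contributes $1/(1-u)$; see \cite{turaev-book}. Thus the torsion of $Y$ is
\[ \tau=\frac{\Delta(s)\Delta(t)}{(1-s)(1-t)},\qquad\text{where } \Delta(z)=(1-z)\sum_{k\in S}z^k \]
is the Alexander polynomial of $T_{a,b}$. We take the representative of $\tau$ in $\Q[H]$ whose coefficients sum to zero, and view it as a $\Lambda$-periodic function on $\Z^2$.

\begin{lemma}\label{lem:bound}
If $Y$ is integral surgery on a knot in $S^3$, then there is a generator $u\in H$ with self-linking $\pm\frac1n$ such that $|\tau(z+u)-\tau(z)|<1$ for all $z\in H$.
\end{lemma}

\begin{proof}
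Write $\pm Y=S^3_n(K)$, and let $u$ be the meridian and $\gamma$ the genus of $K$. The manifold $Y$ is the branched double cover of a non-split alternating link \cite[\S6]{zentner}. Hence it is an L-space, and with either orientation it bounds a negative definite 4-manifold with trivial $H_1$ \cite{os-branched}. It follows that the nonzero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign \cite{os-lens}, and that $2\gamma\leq n-\sqrt n$ \cite[Theorem~1.1]{greene}.

Normalize $\Delta_K$ to be a polynomial of degree $2\gamma$ with $\Delta_K(1)=1$, and let $c_k$ be the sum of its coefficients in degrees at most $k$. Then $c_k\in\{0,1\}$, exactly half of $c_0,\dots,c_{2\gamma-1}$ vanish, and $c_k=1$ for $k\geq2\gamma$. The element
\[ w=\sum_{k=0}^{n-1}\left(c_k-\frac12-\frac{k-\gamma+1/2}{n}\right)u^k \]
has coefficients in $(-1,1)$ which sum to zero, and $(1-u)w=\Delta_K(u)-\Sigma/n$. The torsion of $S^3_n(K)$ is $\Delta_K(u)/(1-u)^2$, so $(1-u)\tau$ is a translate of $\pm w$.
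\end{proof}

\begin{lemma}\label{lem:tau}
Let $\bar h(x)=\frac12(h(x)+h(x+1))$. Up to an affine function,
\[ \tau(x,y)=\chi(x)\chi(y)+\eps\bar h(x)+\bar h(y)-\frac{\eps Px^2+2xy+Py^2}{2n} \]
for $-N<x,y<P$, except at the corners $(P-1,P-1)$ and $(1-N,1-N)$ when $\eps=1$.
\end{lemma}

\begin{proof}
We have $(1-s)(1-t)\tau=\Delta(s)\Delta(t)-\Sigma/n$, and $\Delta$ is supported in degrees $0,\dots,F+1$. A translate of $\Delta(s)\Delta(t)$ by $\lambda\in\Lambda$ can affect the mixed differences of $\tau$ in the given box only if both coordinates of $\lambda$ are less than $P$ in absolute value. For $\lambda\neq0$ this means that $\eps=1$ and $\lambda=\pm(P-1,P-1)$, and these translates affect only the two corner squares. So on the stated region
\[ \tau(x,y)=\chi(x)\chi(y)-xy/n+f_1(x)+f_2(y). \]
The relations $\tau(x,P-2)=\tau(x+\eps,-2)$ and $\tau(P-2,y)=\tau(-2,y+1)$ now give
\begin{align*}
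f_1(x+\eps)-f_1(x)&=\tfrac12(\chi(x)+\chi(x+\eps))-Px/n+\text{const},\\
f_2(y+1)-f_2(y)&=\tfrac12(\chi(y)+\chi(y+1))-Py/n+\text{const}.
\end{align*}
Summing these proves the lemma.
\end{proof}

\subsection{The obstruction}

A \emph{state} consists of integers $A,B$, signs $\eta_1,\eta_2$ with $\eta_1\eta_2=\eps$, and numbers $\kappa_1,\kappa_2\in(0,1)$ such that
\begin{equation}\label{eq:state}
\rho_1:=P\kappa_1=A+\eta_1\kappa_2,\qquad \rho_2:=P\kappa_2=B+\eta_2\kappa_1.
\end{equation}
Equivalently, $n\kappa_1=PA+\eta_1B$ and $n\kappa_2=PB+\eta_2A$. The windows of $\rho_1$ are $A$ and $A+\eta_1$, and those of $\rho_2$ are $B$ and $B+\eta_2$. We \emph{flip} $\rho_2$ to $P-\rho_2$ by the substitution
\[ (A,B,\eta_1,\eta_2,\kappa_1,\kappa_2)\mapsto(A+\eta_1,P-B,-\eta_1,-\eta_2,\kappa_1,1-\kappa_2), \]
and we flip $\rho_1$ in the same way. Thus states come in classes of four.

\begin{proposition}\label{prop:key}
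If $Y$ is integral surgery on a knot in $S^3$, then there is a class of states, each of which satisfies
\begin{equation}\label{eq:link}
P(\eta_1A^2+\eta_2B^2)+2AB=mn+\nu
\end{equation}
for some $m\in\Z$ and $\nu=\pm1$, as well as
\begin{equation}\label{eq:key}
E_{\rho_1}(A+\eta_1)+E_{\rho_2}(B)<2,\qquad E_{\rho_1}(A)+E_{\rho_2}(B+\eta_2)<2.
\end{equation}
Each inequality is asserted whenever its two windows lie strictly between $0$ and $P$.
\end{proposition}

\begin{proof}
Take $u$ as in Lemma~\ref{lem:bound}. For each pair of signs $s_1,s_2$ there is a unique lift $(x_0,y_0)\in\Z^2$ of $u$ such that
\[ \kappa_1=s_1(Px_0+\eps y_0)/n\quad\text{and}\quad\kappa_2=s_2(x_0+Py_0)/n \]
lie in $(0,1)$. Setting $A=s_1x_0$, $B=s_2y_0$, $\eta_1=\eps s_1s_2$, and $\eta_2=s_1s_2$ gives a class of states. Since $u=(x_0+Py_0)s$ has self-linking $\pm\frac1n$, we have $P(x_0+Py_0)^2\equiv\pm1\pmod n$, which is \eqref{eq:link}.

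We prove the first inequality; the second is proved in the same way. Let $z$ and $z+(x_0,y_0)$ lie in the region of Lemma~\ref{lem:tau}. Their first coordinates are $x-A$ and $x$ in some order, and their second coordinates are $y-B$ and $y$. Put
\[ e_1=\chi(x)-\chi(x-A),\quad m_1=\tfrac12(\chi(x)+\chi(x-A)),\quad d_1=\tfrac12(D_A(x)+D_A(x+1)), \]
and define $e_2,m_2,d_2$ similarly using $y$, $B$, and $\rho_2$. Lemma~\ref{lem:tau} gives
\[ \tau(z+u)-\tau(z)=\eps s_1(d_1+\eta_1e_2m_1)+s_2(d_2+\eta_2e_1m_2)+\text{const}. \]
Let $y$ be a rise, so that $e_2=1$ and $m_2=0$. The reflection $x\mapsto F+A-x$ fixes $e_1$ and negates $d_1$ and $m_1$, and similarly for $y$. Lemma~\ref{lem:bound} therefore implies
\begin{equation}\label{eq:pointwise}
|d_1+\eta_1m_1|+|d_2|<1.
\end{equation}

We can choose $y$ so that $d_2=M_{\rho_2}(B)-\frac12(1-\kappa_2)$. Since $d_1+m_1=D_{A+1}(x+1)$ and $d_1-m_1=D_{A-1}(x)$, we can choose $x$ so that $d_1+\eta_1m_1=M_{\rho_1}(A+\eta_1)$. These choices and their reflections avoid the excluded corners. Indeed, if $\eta_1=1$ then $x$ and $x-A$ lie in $[2-N,P-2]$, while if $\eta_1=-1$ and $\eps=1$ then $x_0y_0<0$. Now \eqref{eq:pointwise} reads
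\[ 2M_{\rho_1}(A+\eta_1)+2M_{\rho_2}(B)<3-\kappa_2. \]
Subtracting $(1-\kappa_2)(1-\kappa_1)+\kappa_1(1-\kappa_2)=1-\kappa_2$ completes the proof.
\end{proof}

\section{The distribution of the semigroup}\label{sec:estimates}

In this section we bound $E_\rho$ from below. We assume that $1<\rho<P-1$ and write $\alpha=\lfloor\rho\rfloor$.

\subsection{A single window}

\begin{lemma}\label{lem:osc}
Suppose that $A\equiv jq\not\equiv0\pmod p$, and let $j'=\|j\|_p$ and $r=\|A\|_p$. Then
\[ \osc U_{A,p}\geq1+\frac1p\min\big((j'-1)(r-1)-1,\ p-j'-r\big)\geq1-\frac1p. \]
If $\osc U_{A,p}<1+\frac1p$, then $j'=1$, or $r=1$, or else $\gcd(j,p)>1$ and $j'=r\in\{2,\frac p2\}$.
\end{lemma}

\begin{proof}
Write $U=U_{A,p}$ and take $0<j<p$. The increments $U(y+1)-U(y)$ equal $-j/p$ or $1-j/p$. Also, $U(y)-U(y-q)$ is the number of multiples of $p$ in $[y-A,y)$, minus $A/p$. So there is an interval $J$ of $r$ integers on which $U(y)-U(y-q)$ is a constant of absolute value $1-r/p$. Hence $\osc U\geq1-r/p+\osc(U|_J)$. Either one of the $r-1$ increments within $J$ has absolute value $1-j'/p$, or they are all equal and have absolute value $j'/p$. This proves the inequality.

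Finally, $U(y)-U(y')\equiv j(y'-y)/p\pmod1$. Thus $\osc U$ is a multiple of $1/p$, and it can equal $1$ only if $\gcd(j,p)>1$. The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:special}
Let $X=jq$ be a window of $\rho$, and let $\theta=|\rho-X|$. If $q=a$ then $E_\rho(X)\geq\osc U_{X,b}$. If $q=b$ then
\[ E_\rho(X)\geq\osc U_{X,a}-\min\left(\tfrac\theta b,\ \tfrac1b-\tfrac1a\right). \]
In both cases $E_\rho(X)\geq1-\frac1b$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the maxima of $U=U_{X,p}$ in $[X-N+2,P-1]$ are tops and its minima are bottoms. The interval $[X-N+2,X-q+1]$ is a full period. If $\rho=X+\theta$, we evaluate $D_X$ at a maximum in this interval and get
\[ E_\rho(X)\geq\osc U+\theta(q-p-1+\theta)/P. \]
If $\rho=X-\theta$, we use a minimum instead. It is at most $X-q$, because $X-q$ is a rise, and we get the stronger bound $\osc U+\theta(q-p+1-\theta)/P$. The claims follow, since $\theta(a-b+1-\theta)\leq\min(\theta a,a-b)$.
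\end{proof}

\begin{lemma}\label{lem:generic}
Let $A$ be a generic window of $\rho$, and let $\lambda=(\rho+A)/2P$. Then
\[ \max\big(E_\rho(A),E_{P-\rho}(P-A)\big)\geq2-\tfrac1a-\tfrac1b-2|\rho-A|\max(\lambda,1-\lambda). \]
\end{lemma}

\begin{proof}
Let $f_A=U_{A,a}+U_{A,b}$. By Lemma~\ref{lem:osc} and the Chinese remainder theorem, $2\max f_A\geq2-\frac1a-\frac1b$. We can choose a maximum $y$ of $f_A$ so that $\bar y=y-g-\frac A2$ satisfies either $|\bar y|\leq\frac12(P-A)$ or $|\bar y-\frac P2|\leq\frac A2$. In the first case $y$ is a top for $A$, and \eqref{eq:D} gives
\[ E_\rho(A)\geq2\max f_A-2|\rho-A|(1-\lambda). \]
In the second case we use the identity $f_{P-A}(y-A)=-f_A(y)$. It shows that $y-A$ is a bottom for $P-A$, and that $E_{P-\rho}(P-A)\geq2\max f_A-2|\rho-A|\lambda$.
\end{proof}

\subsection{Both windows together}

We now define
\[ \Omega(\rho)=\tfrac12\big(E_\rho(\alpha)+E_\rho(\alpha+1)\big),\qquad\Omega^*(\rho)=\max\big(\Omega(\rho),\Omega(P-\rho)\big), \]
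so that $\Omega(\rho)=M_\rho(\alpha)+M_\rho(\alpha+1)-\frac12(1-\kappa)$.

\begin{lemma}\label{lem:test}
Suppose that $y$ is a top for $\alpha$, or that $\max(1,\alpha-a+1)\leq y<P$. Suppose also that $\alpha-N+3\leq y'\leq\min(P-b,F+\alpha+1)$. Then
\[ \Omega(\rho)\geq\Phi(y,y'):=W_\alpha(y)-W_{\alpha+1}(y')+\kappa(y'-y). \]
\end{lemma}

\begin{proof}
We have $\Phi(y,y')=D_\alpha(y)-D_{\alpha+1}(y')-\frac12(1-\kappa)$. There is a rise for $\alpha$ below $y$, and $D_\alpha$ decreases except at rises, so $D_\alpha(y)\leq M_\rho(\alpha)$. The reflected argument gives $D_{\alpha+1}(y')\geq-M_\rho(\alpha+1)$.
\end{proof}

Every pair at which we evaluate $\Phi$ below satisfies these hypotheses. To compute it, let $G(y)=h(y)-\kappa y$. For $y\leq\alpha$ we have
\[ \Phi(y,y')=G(y)-G(y')\ \text{ if } y'\leq\alpha+1,\qquad \Phi(y,y')\geq G(y)-G(y')+1\ \text{ if } y'\geq\alpha+2. \]
The elements $x\in S$ with $x-b\notin S$ are the multiples of $a$ in $[0,P)$, so
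\begin{equation}\label{eq:G}
G(y)-G(y-b)=\lceil y/a\rceil-\rho/a,\qquad 0\leq y\leq P.
\end{equation}
The pair $(\alpha,\alpha+2)$ shows that
\begin{equation}\label{eq:gap}
\Omega(\rho)\geq\begin{cases}2\kappa&\text{if some window of $\rho$ is a gap,}\\ 1+2\kappa&\text{if both are.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:b}
Let $\rho=X+\eta\theta$, where $X=jb$, $\eta=\pm1$, and $0<\theta<1$.
\begin{enumerate}
\item We have $\Omega(\rho)\geq\osc U_{X,a}-\theta/b$.
\item If $\rho<a$, then $\Omega(\rho)\geq1-\kappa+(j-1)(1-\rho/a)$. This is at least $1+\frac1b$ if $j\geq2$ and $\rho\leq a/2$.
\item If $X\equiv\eta\pmod a$, then $\Omega(\rho)\geq1-\frac1a+\theta(P-X-b-1)/P$, and
\[ \Omega^*(\rho)\geq1-\tfrac1a+\theta\left(\tfrac12-\tfrac1{2a}-\tfrac1P\right). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate $\Phi$ at a maximum and a minimum of $U_{X,a}$ in $[\alpha-a+1,\alpha]$. For (2), use $\Phi(X-b+1,0)$.

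For (3), let $\mu=\frac12(1-\frac1a)$ and $g'=g-\frac X2$. If $\eta=1$, then $U_{X,a}(y)=\psi_a(y-1)$, and we have the following values at tops:
\[ D_X(X-a)=\mu+\tfrac{\theta(g'+a)}P,\qquad D_{X+1}(X+1)=D_X(X)+\tfrac{1-\kappa}2=\mu+\tfrac{\theta g'}P+\tfrac{1-\kappa}2. \]
If $\eta=-1$, then $U_{X,a}=-\psi_a$, and we have the following values at bottoms:
\[ -D_X(X+1-a)=\mu+\tfrac{\theta(g'+a-1)}P,\qquad -D_{X-1}(X)=\mu+\tfrac{\theta(g'-1)}P+\tfrac{1-\kappa}2. \]
Adding each pair gives the first bound. The hypothesis also holds for $P-\rho$, and $\min(X,P-X)\leq\frac12(P-b)$, so the second bound follows.
\end{proof}

\begin{lemma}\label{lem:noncore}
In the notation of Lemma~\ref{lem:b}, suppose that $2\leq j\leq a-2$ and $r=\|X\|_a\geq2$. Then $\Omega^*(\rho)\geq1$. If in addition $X+\eta$ is a gap and $X>a-b$, then
\[ \Omega(\rho)\geq1-\frac{r+\theta}a+\min\big(1-\kappa,(r-1)\kappa\big). \]
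\end{lemma}

\begin{proof}
The window $X+\eta$ is generic. After replacing $\rho$ with $P-\rho$ if necessary, we may assume that it is a gap. Let $Z=a\lfloor X/a\rfloor$ and $v=(\rho-Z)/a$. Equation~\eqref{eq:G} gives four bounds.
\begin{itemize}
\item[(a)] If $x\in S$ and $Z<x<X$, then $x<\alpha$ and $\Phi(x+1,x-b)=2-\kappa-v$.
\item[(b)] If $Z<x<X$ and $[x,X)$ misses $S$, then $\Phi(x,X-b)=1-v+(X-x)\kappa$.
\item[(c)] If $x\in S$ and $X-a<x<Z$, then $x+1-b$ is a top and $\Phi(x+1-b,x)=1-\kappa+v$.
\item[(d)] If $X+2\leq x\leq Z+a$ and $(X,x)$ misses $S$, then $\Phi(X+1-b,x)\geq v+(x-X-1)\kappa$.
\end{itemize}
If $x\in S\cap(X,Z+a)$ is not a multiple of $b$, then (c) applies to $x-a$.

Thus $X-1$ gives the lower bound $2-\kappa-v$ or $1+\kappa-v$ for $\Omega(\rho)$, according to whether it lies in $S$ or not. Likewise $X+1$ gives $1-\kappa+v$ or $\kappa+v$. If exactly one of $X\pm1$ is a gap, then the two bounds sum to $2$. If both are gaps, then $X-b$ supplies (a) or (c), and again two of our bounds sum to $2$. Hence $\Omega(\rho)\geq1$.

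For the last claim, if $r=X-Z$ then either (a) applies or (b) applies with $x=Z+1$. If $r=Z+a-X$, let $x$ be the least element of $S$ above $X$. Then $x<X+b$, because $X>a-b$. We use (d) if $x=Z+a$, and otherwise we apply (c) to $x-a$.
\end{proof}

\begin{proposition}\label{prop:two-generic}
Suppose that $P\geq33$ and $1.4<\rho<P-1.4$. If both windows of $\rho$ are generic, then $\Omega^*(\rho)\geq1+\frac1b$.
\end{proposition}

\begin{proof}
We are free to replace $\rho$ with $P-\rho$, so there are two cases.

\smallskip\noindent\textbf{Case 1: both windows are gaps.}
By \eqref{eq:gap} we may assume that $\rho<a/2$. Let $j=\lfloor\alpha/b\rfloor$ and $k=b\lfloor a/b\rfloor$. Below $a$, the semigroup contains only multiples of $b$, so
\[ \Phi(jb+1,k)\geq1+\kappa(k-jb-1). \]
This suffices if $\rho(k-jb-1)\geq a$. When $j\geq1$ we have $b\leq jb<\rho-1$, so that $k-jb-1>a-2\rho+2$, and indeed $\rho(a-2\rho+2)-a=(\rho-1)(a-2\rho)>0$.

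When $j=0$ we use $\Phi(1,y')$. We need a $y'$ which is preceded by $\alpha+1$ consecutive gaps and satisfies $\rho(y'-1)\geq a$. We have $k-1\geq a/2$ unless $a=2b-1$. So if $\alpha\geq2$ then $y'=k$ works, except perhaps when $\alpha=2$ and $a=2b-1$; in that case $b\geq5$ and we take $y'=a$. If $\alpha=1$ and $b=3$, then $a\geq11$ and $1.4(a-3)\geq a$, so $y'=k$ works. If $\alpha=1$ and $b\geq4$, we take $y'=a$ when $a-k\geq3$, and $y'=k+b$ otherwise.

\smallskip\noindent\textbf{Case 2: exactly one window, say $c$, is a gap.}
We arrange that $\kappa\geq\frac12$. By \eqref{eq:gap} we may then assume that $\rho=\frac P2+ta$ with $0\leq t<\frac12$.

Suppose that $c+q$ is a gap. Then $\Phi(\alpha+q,\alpha+q+2)=\Phi(\alpha,\alpha+2)=2\kappa$. Hence $\Phi(\alpha+q,\alpha+2)$ and $\Phi(\alpha,\alpha+q+2)$ equal $2\kappa+d$ and $2\kappa-d$ for some $d\equiv-\rho/p\pmod1$, and so
\[ \Omega(\rho)\geq2\kappa+\|\rho\|_p/p. \]
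If $q=a$ we are done, since $\|\rho\|_b>1$. If $q=b$ is odd, the right side is $\frac32-t(1-\frac2b)>1+\frac1b$. If $q=b$ is even, it is $1+t(1+\frac2b)$, which suffices unless $t<\frac1{b+2}$.

In this last situation, if $c=\alpha$ then $\Phi(\alpha,\alpha+1-b)=1+\kappa-t$. If $c=\alpha+1$, then we pass to $P-\rho$, whose windows are $\alpha'\in S$ and $\alpha'+1\notin S$, and there $\Phi(\alpha'+1-b,\alpha'+2)=2-\kappa-t$. Both values are at least $\frac32-t(1+\frac1b)>\frac32-\frac1b\geq1+\frac1b$.

It remains to suppose that $c+a$ and $c+b$ both lie in $S$, which forces $c=F$. Then $F-1<\rho<\frac12(P+a)$, so either $b=3$ or $(a,b)=(9,4)$. We replace $\rho$ with $P-\rho$, which has $N$ as a window. If $(a,b)=(9,4)$, then $13.5<\rho<14$ and $\Phi(10,16)=6\kappa-1>\frac54$. If $b=3$, then $a\geq11$ and $\alpha=k+4$, where $k=3\lfloor a/3\rfloor$. We compute
\[ \Phi(k+4,k)=3-4\kappa,\qquad\Phi(k-8,k)=8\kappa-2, \]
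where $k-8$ is a top. At least one of these is $\frac43$ or more.
\end{proof}

\section{Ruling out integral surgeries}\label{sec:obstruction}

This section is devoted to the following result.

\begin{theorem}\label{thm:obstruction}
If $a>b\geq3$ and $Y(T_{a,b},T_{\eps a,b})$ is integral surgery on a knot in $S^3$, then $\eps=-1$ and $(a,b)$ is one of $(5,3)$, $(8,3)$, $(8,5)$, and $(13,5)$.
\end{theorem}

We fix a class of states as in Proposition~\ref{prop:key}. The conditions on it are symmetric in the two indices.

\subsection{Reduction to special windows}

\begin{lemma}\label{lem:ends}
We have $1<\rho_i<P-1$. If $P\geq33$, then $1.4<\rho_i<P-1.4$.
\end{lemma}

\begin{proof}
If the first claim fails, we may assume that $A=0$ and $\eta_1=1$. Then \eqref{eq:link} gives $B^2\equiv\pm P\pmod n$ with $0\leq B\leq P$. Since $n-P$ is not a square, we have $a=a_0^2$, $b=b_0^2$, and $B=a_0b_0$. Now $M_{\rho_1}(1)\geq D_1(1)>\frac12$, so \eqref{eq:key} gives $2M_{\rho_2}(B)-(1-\kappa_2)<1$. Thus $D_B$ varies by less than $1$ over the rises in $[0,P-2]$.

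The integers $y=ia+jb$ with $0\leq i<b_0$ and $0\leq j<a_0$ are such rises. Indeed, if $y-B=i'a+j'b$ with $i',j'\geq0$, then $b_0\mid i-i'$ and $a_0\mid j-j'$, which forces $B\leq0$. The values $U_{B,a}(jb)$ form a progression modulo $1$ with difference $-b_0/a_0$, so they vary by at least $1-1/a_0$. The same applies to $U_{B,b}(ia)$. By \eqref{eq:D}, the function $D_B$ varies on these rises by at least $2-\frac1{a_0}-\frac1{b_0}-\frac1P>1$, a contradiction.

If the second claim fails, we may assume that $A=\eta_1=1$ and $\kappa_2\leq0.4$, with $B\geq1$ and $\kappa_1<2/P$. In general, dividing \eqref{eq:link} by $n$ gives
\begin{equation}\label{eq:m}
m+\tfrac\nu n=\eta_1A\kappa_1+\eta_2B\kappa_2=P(\eta_1\kappa_1^2+\eta_2\kappa_2^2)-2\kappa_1\kappa_2.
\end{equation}
Here \eqref{eq:link} shows that $P$ divides $2B+\eps m-\nu$, and by \eqref{eq:m} this integer is within $1.07$ of $B(2+\kappa_2)$. It is therefore positive and less than $2.4(0.4P+\kappa_1)+1.07<P$, which is absurd.
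\end{proof}

Adding the inequalities \eqref{eq:key} in each of the four states now gives
\begin{equation}\label{eq:omega}
\Omega^*(\rho_1)+\Omega^*(\rho_2)<2.
\end{equation}
Comparing a state with its flip also shows that, for any windows $X_1$ of $\rho_1$ and $X_2$ of $\rho_2$,
\begin{equation}\label{eq:any}
E_{\rho_1}(X_1)+\min\big(E_{\rho_2}(X_2),E_{P-\rho_2}(P-X_2)\big)<2.
\end{equation}
So by Lemma~\ref{lem:special}, if $\rho_2$ has a special window then $E_{\rho_1}(X_1)<1+\frac1b$.

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:obstruction} holds when $P<33$.
\end{lemma}

\begin{proof}
Here $P\in\{12,15,20,21,24,28,30\}$. The integer $n\kappa_2$ is a square root of $\pm P$ modulo $n$, and $n\kappa_1\equiv\pm P\cdot n\kappa_2$.

If $\eps=-1$, then $P=15$ and $P=24$ are allowed by the theorem. Since $-1$ must be a fourth power modulo $n$, the primes $5,13,5,53$ exclude $P=12,21,28,30$ respectively. If $\eps=1$, then neither of $\pm P$ is a square modulo $n$ for $P=15,20,21$. In each remaining case there are exactly four square roots of $\pm P$. They give a single class of states up to exchanging the indices:
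\[
\begin{array}{c|c|c|cc|cc|c}
(a,b)&\eps&n&n\kappa_1&n\kappa_2&X_1&y&X_2\\\hline
(5,4)&-1&401&45&98&2&6&4\\
(4,3)&1&143&21&34&2&5&3\\
(8,3)&1&575&93&68&4&10&3\\
(7,4)&1&783&244&215&9&9&8\\
(10,3)&1&899&249&278&8&17&9\\
(6,5)&1&899&249&278&8&13&10
\end{array}
\]
In every row $X_2$ is a special window of $\rho_2$, while evaluating $D_{X_1}$ at the top $y$ gives $E_{\rho_1}(X_1)>\frac32$. This contradicts \eqref{eq:any}.
\end{proof}

From now on $P\geq33$. Thus $a\geq7$, with $a\geq11$ if $b=3$ and $a\geq9$ if $b=4$. By \eqref{eq:omega} and Proposition~\ref{prop:two-generic}, one of the $\rho_i$ has a special window. By \eqref{eq:any} and the same proposition, so does the other. Hence in all four states
\begin{equation}\label{eq:upper}
E_{\rho_i}(X)<1+\tfrac1b\ \text{ for each window $X$ of $\rho_i$},\qquad\Omega^*(\rho_i)<1+\tfrac1b.
\end{equation}

\begin{lemma}\label{lem:large}
Suppose that $b\geq5$, $|m|\geq P-1$, and $\kappa_1\leq\kappa_2$. Then $\kappa_2>0.685$ and $A+\eta_1$ is special.
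\end{lemma}

\begin{proof}
By \eqref{eq:m} we have $\kappa_1^2+\kappa_2^2\geq(P-1-\frac1n)/(P+1)>0.94$. So $\kappa_2>0.685$, and $\kappa_2>0.83$ if $\kappa_1<\frac12$. It follows that $(1-\kappa_2)\max(\kappa_1,1-\kappa_1)<0.216$. The window $A+\eta_1$ is at distance $1-\kappa_2$ from $\rho_1$. If it were generic, then the bound in Lemma~\ref{lem:generic} would exceed $2-\frac1a-\frac1b-0.44>1+\frac1b$, contrary to \eqref{eq:upper}.
\end{proof}

Flipping $\rho_2$ replaces $A$ with the other window of $\rho_1$, and it does not affect whether $a$ or $b$ divides $B$. We can therefore choose a state with $A=jq_1$ and $B=lq_2$, where $q_1,q_2\in\{a,b\}$. Moreover, we can arrange that $q_1\neq q_2$, or else that $A+\eta_1$ and $B+\eta_2$ are both generic.

Reducing \eqref{eq:link} modulo $q_1q_2$ gives $m=\eps\nu+kq_1q_2$ for some $k\in\Z$. Then \eqref{eq:link} becomes
\begin{align}
P(\eta_1j^2+\eta_2l^2)+2jl&=kn\pm p^2&&\text{if } q_1=q_2=q,\label{eq:same}\\
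\eta_1A^2+\eta_2B^2+2jl&=kn\pm P&&\text{if } q_1\neq q_2.\label{eq:mixed}
\end{align}
The next three propositions complete the proof of Theorem~\ref{thm:obstruction}.

\subsection{Equal divisors}

\begin{proposition}\label{prop:equal}
It is impossible to have $q_1=q_2$ with $A+\eta_1$ and $B+\eta_2$ both generic.
\end{proposition}

\begin{proof}
Suppose first that $q_1=q_2=a$, so $0<j,l<b$. If $k=0$, then $\eta_1j^2+\eta_2l^2\neq0$, since $2j^2\neq b^2$. Then $P|\eta_1j^2+\eta_2l^2|\geq P(j+l)>b^2+2jl$, contradicting \eqref{eq:same}. If $k\neq0$, then \eqref{eq:same} is impossible for $b\leq4$, because its left side is at most $18P+18<n-16$ in absolute value. For $b\geq5$ we have $|m|\geq a^2-1$, and Lemma~\ref{lem:large} gives a contradiction.

Now let $q_1=q_2=b$. Equation~\eqref{eq:same} shows that $2jl+\eps k=va$ for some $v\in\Z$, and that
\begin{equation}\label{eq:kb}
kb=\frac{\eta_1j^2+\eta_2l^2}a+\frac{v\pm a}P.
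\end{equation}
When $j\leq2$ it also shows that $|k|<a/2$, so that $0\leq v\leq2j$. We consider three cases, each time assuming that the earlier ones occur for neither index.

\smallskip\noindent\textbf{Case 1: $j=a-1$.}
The generic window $B+\eta_2$ is at distance $1-\kappa_1<(b+1)/P$ from $\rho_2$. Since $\frac1a+\frac2b+\frac{2(b+1)}P\leq1$, Lemma~\ref{lem:generic} contradicts \eqref{eq:upper}.

\smallskip\noindent\textbf{Case 2: $j=1$.}
By \eqref{eq:kb}, the integer $|k|b$ differs from $l^2/a$ by less than $\frac12$. Thus $|k|b\leq l$, and $v$ is $1$ or $2$. If $v=2$, then $P-B=\frac12|k|b\leq\frac a2-1$ and $a-l\geq2$. So Lemma~\ref{lem:b}(2), applied to $P-\rho_2$, contradicts \eqref{eq:upper}.

If $v=1$, then $a=2l+\eps k$, and $k\neq0$ because $a/4>\frac12$. We have $l\leq\frac35a$, whence $3\leq|k|b<a/2$. Also $l^2>P-\frac a2$, so $l\geq6$ and
\[ l':=\|l\|_a=\tfrac12(a-|k|)\geq\tfrac23l\geq4. \]
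From $2B\equiv-\eps kb\pmod a$ we see that $r=\|B\|_a$ is $\frac12|k|b$ or $\frac12(a-|k|b)$. Hence $r\geq2$ and $a-l'-r\geq2$, so Lemma~\ref{lem:osc} gives $\osc U_{B,a}\geq1+\frac2a$. By Lemma~\ref{lem:b}(1) and (2),
\[ \Omega(\rho_1)+\Omega(\rho_2)\geq2+\tfrac2a-\kappa_1\left(1+\tfrac1b\right)>2, \]
which contradicts \eqref{eq:omega}.

\smallskip\noindent\textbf{Case 3: $2\leq j,l\leq a-2$.}
By Lemma~\ref{lem:noncore} and \eqref{eq:omega}, we may assume that $\|B\|_a=1$. Then $B\equiv\eta_2\pmod a$, since $B+\eta_2$ is generic.

Suppose that also $\|A\|_a=1$, so $A\equiv\eta_1\pmod a$. If $\eps=1$, then $A=B$, and $P+\eta_1$ divides both $n$ and the left side of \eqref{eq:link}. If $\eps=-1$, then $A+B=P$, and that left side is congruent modulo $n$ to $2AB-\eta_1(A-B)\in[2,n-2]$. Both are impossible.

So $\Omega^*(\rho_1)\geq1$ by Lemma~\ref{lem:noncore}, and therefore $\Omega^*(\rho_2)<1$. Lemma~\ref{lem:b}(3) gives $a\kappa_1<2/(1-\frac1a-\frac2P)<2.6$. As $j<a\kappa_1+\frac1b$, we get $j=2$. Then $l\leq a-3$, because $\|2b\|_a\neq1$.

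Multiplying $4l+\eps k=va$ by $b$ gives $kb\equiv\pm4\pmod a$, while \eqref{eq:kb} gives $|k|b<a-\frac{11}2+\frac{13}a$. For $a\leq8$ this bound is less than $5\leq b$, which is impossible. For $a\geq9$ it is less than $a-4$, so $|k|b=4$ and $b=4$. But then $\min(B,P-B)\leq a+1$ and $\kappa_1>7/P$, so Lemma~\ref{lem:b}(3) yields
\[ \Omega^*(\rho_2)\geq1-\frac1a+\frac{7(3a-6)}{16a^2}>1, \]
a contradiction.
\end{proof}

\subsection{Distinct divisors}

We may now take $A=jb$ and $B=la$, and we write $\xi=j/a$ and $\zeta=l/b$. Lemma~\ref{lem:special} and \eqref{eq:upper} give $\osc U_{B,b}<1+\frac1b$, so the last assertion of Lemma~\ref{lem:osc} applies to $B$.

\begin{proposition}\label{prop:minus}
If $\eps=-1$, then $(a,b)$ is $(8,5)$ or $(13,5)$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:mixed} is less than $(P-3)^2+2P<n-P$ in absolute value. So $k=0$ and
\begin{equation}\label{eq:minus}
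\eta_1(A^2-B^2)+2jl=\pm P.
\end{equation}
With $d=|A-B|\geq1$, this implies $d(\xi+\zeta)=|1\pm2\xi\zeta|$.

Suppose that $d=1$. Since $0<\xi+\zeta-2\xi\zeta<1$, we must have $A-B=\eta_1$ and $\xi+\zeta+2\xi\zeta=1$. Thus $j(b+2l)=a(b-l)$, with $\gcd(j,a)=1$ and $l<b/2$. It follows that $a=b+2l$ and $j=b-l$, and so $j^2-3l^2=A-B=\pm1$. The solution $(j,l)=(2,1)$ has $P=15$, and all others have $b\geq11$ and $a\geq19$. For these $\kappa_2>\frac13$, and Lemma~\ref{lem:b}(3) gives $\Omega^*(\rho_1)>1.15-\frac1a>1+\frac1b$. This contradicts \eqref{eq:upper}.

So $d\geq2$. Then $d\zeta\leq1+2\xi\zeta-2\xi<1$, that is, $dl<b$. If $l\geq2$, then $d$ and $l$ are both less than $b/2$ and $d=\|B\|_b$. Lemma~\ref{lem:osc} then forces $d=l=2$, with $b\geq6$ even. Now \eqref{eq:minus} reduces to $a|b^2-8b+8e|=4(b-2e)$ for some $e=\pm1$, which has no such solution with $a>b$. Hence $l=1$.

If $j=1$, then \eqref{eq:minus} gives $(2a-b)^2-5b^2=\pm8$, which is impossible modulo $5$. So $j\geq2$. Substituting $a=jb\pm d$ into $d(jb+a)=ab\pm2j$ gives $j|b(b-2d)\pm2|=d(b-d)$. In terms of $t=|b-2d|$, this says that
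\[ 4j\,|bt\pm2|=b^2-t^2. \]
We have $t\neq0$, because $\gcd(d,b)=1$.

If $t\geq2$, then $8(bt-2)\leq b^2-t^2$ forces $b\geq16$ and $t\leq\frac b8+\frac2b$. Thus $7\leq d\leq\frac58b$ and $d=\|A\|_a$. Both $(j-1)(d-1)-1\geq6j-7$ and $a-j-d\geq15j-20$ are at least $2j+1>\frac{2a}b-1$. Lemmas~\ref{lem:osc} and \ref{lem:special} then give $E_{\rho_1}(A)>1+\frac1b$, a contradiction.

So $t=1$. Then $b\pm2$ divides $b^2-1$ and hence $3$, so $b\in\{3,5\}$ and $j=2$. The equation $|a^2-4b^2|=ab\pm4$ and the assumption $P\geq33$ leave only $(8,5)$ and $(13,5)$.
\end{proof}

\begin{proposition}\label{prop:plus}
The case $\eps=1$ does not occur.
\end{proposition}

\begin{proof}
Write $\eta=\eta_1=\eta_2$. Since $P<A^2+B^2+2\eta jl<2n-P$, equation~\eqref{eq:mixed} forces $k=\eta$. Thus $|m|=P\pm1$ and
\begin{equation}\label{eq:plus}
A^2+B^2+2\eta jl=P^2-1\pm P.
\end{equation}
Reducing modulo $b$ shows that $\gcd(l,b)=1$. If $A\equiv-\eta\pmod a$, then reducing modulo $a$ and multiplying by $b$ shows that $a\mid2(b-l)$. With the analogous computation for $B$, we get
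\begin{equation}\label{eq:K}
A+\eta\text{ special}\ \Rightarrow\ l<b/2,\qquad B+\eta\text{ special}\ \Rightarrow\ b\mid2(a-j).
\end{equation}
Substituting \eqref{eq:state} into \eqref{eq:plus} also gives
\begin{equation}\label{eq:circle}
\left|\kappa_1^2+\zeta^2-1\right|\leq\tfrac1P+\tfrac2{P^2}.
\end{equation}
We put $x=a-j$, $X=xb$, $\rho=P-\rho_1$, and $\kappa=1-\kappa_1$, so that $\rho=X-\eta\kappa_2$.

\smallskip\noindent\textbf{Case 1: $l=1$.}
Here $X(2P-X)=a^2+1+2\eta j\mp P\leq a^2+2a+P$, and $X<P/2$. If $x=1$, then $a$ is a root of
\[ z^2-(2b^2\pm b-2\eta)z+(b^2+1-2\eta). \]
Both roots are positive integers, so their sum exceeds their product by at most $1$. This forces $b\leq2$. If $x\geq2$, then $a\geq2X+2$, since otherwise $\frac32XP<\frac13(2X+7)P$. So $\rho\leq a/2$, and Lemma~\ref{lem:b}(2) contradicts \eqref{eq:upper}.

\smallskip\noindent\textbf{Case 2: $b=3$ and $l=2$.}
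Equation~\eqref{eq:plus} reads $9j^2+4\eta j=5a^2-1\pm3a$, which has no solution for $a=11,13,14,16$. For $a\geq17$, inequality~\eqref{eq:circle} gives $0.24<\kappa<0.27$, so $\rho<a$ and $x\geq4$. Lemma~\ref{lem:b}(2) gives $\Omega(\rho)\geq x-(3x-2)\kappa$. This exceeds $\frac43$ for $x\geq5$, and also for $x=4$, where $\kappa<\frac{13}{51}$. Again \eqref{eq:upper} fails.

\smallskip\noindent\textbf{Case 3: $b=4$ and $l=3$.}
By \eqref{eq:circle} we have $0.63<\kappa_1<0.684$, and so $1-\kappa_2<0.269$. The window $A+\eta$ is generic by \eqref{eq:K}. The bound of Lemma~\ref{lem:generic} for it exceeds $2-\frac19-\frac14-2(0.269)(0.688)>\frac54$, contrary to \eqref{eq:upper}.

\smallskip\noindent\textbf{Case 4: $b\geq5$ and $l\geq2$.}
If $\kappa_1\leq\kappa_2$, then Lemma~\ref{lem:large} and \eqref{eq:K} give both $\kappa_2>0.685$ and $\zeta<\frac12$, which is absurd. So $\kappa_2<\kappa_1$. Lemma~\ref{lem:large}, with the indices exchanged, shows that $\kappa<0.315$ and that $b$ divides $B+\eta$. Hence $b\mid2x$.

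By \eqref{eq:m} we have $\kappa_1^2+\kappa_2^2<1.06$, so $\kappa_2<0.73$ and $2\leq l\leq b-2$. In particular $b\neq6$. Since $a\kappa=x-\eta\kappa_2/b$, we conclude that
\begin{equation}\label{eq:x}
\text{either}\quad x\geq5\text{ and }a\kappa>4.85,\qquad\text{or}\quad(b,x)=(8,4)\text{ and }a\kappa>3.9.
\end{equation}
In both cases $a\geq13$. The window $B+\eta$ is at distance $\kappa$ from $\rho_2$, so Lemma~\ref{lem:special} and \eqref{eq:any} give
\begin{equation}\label{eq:last}
\Omega^*(\rho)<1+\tfrac1a+\tfrac\kappa b<1.15.
\end{equation}

Let $r=\|X\|_a$. If $r=1$, then $A$ is $P-B-\eta$ or $B+\eta$. In the first case \eqref{eq:plus} gives $2jl(P-\eta)\leq3P+2$, which is false. In the second case $\kappa_2>\kappa_1-\frac1P>0.65$, and Lemma~\ref{lem:b}(3) gives $\Omega^*(\rho)>1.2$. So $r\geq2$.

The generic window $X-\eta$ of $\rho$ is a gap, since otherwise \eqref{eq:gap} gives $\Omega(\rho_1)\geq2\kappa_1>1.37$. We also have $X>a-b$. Indeed, otherwise $a-\rho>4$, so that $(x-1-\frac1b)(a-\rho)>2\rho/b$, and Lemma~\ref{lem:b}(2) gives $\Omega(\rho)>1+\frac1b$. Therefore Lemma~\ref{lem:noncore} and \eqref{eq:last} imply
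\[ \min\big(a(1-\kappa),(r-1)a\kappa\big)<r+1.73+a\kappa/b. \]

If the first term is the minimum, then $r\leq a/2$ gives $\frac12<\kappa\left(1+\frac1b+\frac{1.73}{a\kappa}\right)$. But the right side is less than $0.495$, by \eqref{eq:x}. Otherwise $(r-1-\frac1b)a\kappa<r+1.73$, and \eqref{eq:x} forces $(b,x,r)=(8,4,2)$. Then $a$ is an odd divisor of $30$ or $34$, so it is $15$ or $17$. Now $la\equiv\pm1\pmod8$ contradicts $2\leq l\leq6$.
\end{proof}

\section{Chain links and integral surgeries}\label{sec:chains}

A \emph{closed chain} is a link of at least three unknots arranged in a ring, with each one clasping its two neighbors once. The ring may be twisted by any amount. Deleting a component leaves an \emph{open chain}, which is a connected sum of Hopf links and does not depend on the twisting. We call a cyclic sequence of rational numbers \emph{trivial} if surgery with these coefficients on some closed chain gives $S^3$. If we delete an integer entry from a trivial sequence, then the resulting open chain describes an integral surgery on a knot in $S^3$.

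We use the standard moves of the plumbing calculus \cite{neumann}:
\begin{equation}\label{eq:moves}
(\dots,r,r',\dots)\sim(\dots,r\pm1,\pm1,r'\pm1,\dots),\qquad(\dots,r,0,x,\dots)\sim(\dots,r+x,\dots),
\end{equation}
where $x\in\Z$. The first is a blow-up, which can be performed at any clasp with either sign, and the second is a composite of blow-ups and blow-downs. These may change the twisting, but they preserve triviality. At an end of an open chain we also have the slam-dunk $(\dots,x,r)\sim(\dots,x-1/r)$ for $x\in\Z$.

\begin{lemma}\label{lem:open}
Let $|a|,|b|,|c|,|d|\geq2$, and suppose that $\delta=aq-bp$ and $\delta'=cq'-dp'$ are each $\pm1$. Then surgery on the open chain $\left(\frac ap,\frac qb,\frac{q'}d,\frac c{p'}\right)$ gives $\pm Y(T_{a,b},T_{\delta\delta'c,d})$.
\end{lemma}

\begin{proof}
Cut along the torus which separates the first two components from the last two. Surgery on the first two gives $S^3$, Seifert fibered with singular fibers of orders $|a|$ and $|b|$, and the first piece is the exterior of a regular fiber. It is thus the exterior of $T_{\pm a,b}$. Its fiber is the meridian of the second component, and its meridian is that of the third. The second piece is similar, with these roles exchanged. So the manifold is $\pm Y(T_{a,b},T_{\pm c,d})$. The linking matrix gives $|H_1|=|abcd-\delta\delta'|$, which determines the sign of $c$.
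\end{proof}

\subsection{An infinite family}

\begin{lemma}\label{lem:three}
Let $r_1,r_2,r_3\neq1$ have denominators $k_1,k_2,k_3$, and suppose that some $r_i-1$ is the reciprocal of an integer. If
\[ k_1k_2k_3(r_1r_2r_3-r_1-r_2-r_3+2)=\pm1, \]
then $(r_1,r_2,r_3)$ is trivial.
\end{lemma}

\begin{proof}
Three fibers of the positive Hopf fibration form a closed chain, with fiber slope $1$ on each component. The surgery is Seifert fibered over $S^2$ with at most two singular fibers. It is a homology sphere by hypothesis, so it is $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose $p,q,p',q'$ with $aq-bp=cq'-dp'=1$, and let $R(x)=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$. There are integers $x_i,y_i$ such that
\[ R(x_1)\cdots R(x_k)=\begin{pmatrix}a&b\\p&q\end{pmatrix},\qquad R(y_1)\cdots R(y_l)=\begin{pmatrix}c&d\\p'&q'\end{pmatrix}. \]
Consider the cyclic sequence
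\[ \left(\tfrac qb,\ x_1,\dots,x_k,\ -1,\ y_l,\dots,y_1,\ \tfrac{q'}d\right). \]
Deleting the displayed $-1$ and slam-dunking both ends gives the open chain of Lemma~\ref{lem:open}. So it suffices to show that this sequence is trivial.

The product of the matrices $R$ over its string of integer entries is
\[ T=\begin{pmatrix}a&b\\p&q\end{pmatrix}R(-1)\begin{pmatrix}c&-p'\\-d&q'\end{pmatrix}. \]
Let $\omega$ be the trace of $R(q/b)\,T\,R(q'/d)$. We compute that
\[ T_{11}=ad+bc-ac=\pm2,\qquad\omega=-T_{11}-\tfrac1{bd}. \]
Moves \eqref{eq:moves} within the string or at its ends preserve the pair $(T_{11},\omega)$ up to a common sign, and we use them to remove all entries $0$ and $\pm1$. The string cannot become empty, since $|T_{11}|=2$. A string of $i$ entries, all at least $2$ in absolute value, has $|T_{11}|\geq i+1$. We are therefore left with a single entry $\pm2$, and we may take it to be $2$ because $(r,-2,r')\sim(r+1,2,r'+1)$.

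Our sequence is now $(r,2,r')$, where $r$ and $r'$ have denominators $|b|$ and $|d|$. Its trace is $2rr'-r-r'-2=-2\pm\frac1{bd}$, so it is trivial by Lemma~\ref{lem:three}.

Finally, fix $a$ and $b$. The solutions $(c,d)$ of $(a-b)c-ad=2$ form a progression with difference $(a,a-b)$. At least every other one has an odd entry, and hence has $\gcd(c,d)=1$.
\end{proof}

\subsection{The six exceptional manifolds}

\begin{lemma}\label{lem:five}
Let $r_1/r_2$, $s_1/s_2$, and $t_1/t_2$ be reduced fractions with $r_2=1$ or $s_1=1$. Put $e=r_2s_2-r_1s_1$ and $f=2t_1-t_2$. If $e$ or $f$ is $\pm1$, and $2r_2s_1f-t_2e=\pm1$, then $\left(2,\frac12,\frac{r_1}{r_2},\frac{s_1}{s_2},\frac{t_1}{t_2}\right)$ is trivial.
\end{lemma}

\begin{proof}
Draw five round circles $C_1,\dots,C_5$ in a ring, oriented counterclockwise, with consecutive circles crossing twice. Choose the crossings so that the linking numbers of $C_i$ and $C_{i+1}$ are $1,-1,1,-1,-1$ for $i=1,\dots,5$. The Wirtinger presentation is generated by the meridians $x_i$ of the outer arcs, and the corresponding longitudes are
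\[ \lambda_1=x_5^{-1}x_2,\quad\lambda_2=x_1x_3^{-1},\quad\lambda_3=x_2^{-1}x_4,\quad\lambda_4=x_3x_5^{-1},\quad\lambda_5=x_5^{-1}x_4^{-1}x_5x_1^{-1}. \]
We will show that the surgery is simply connected.

Put $y=x_3x_1^{-1}$. The first two surgery relations give $x_2=y^2$ and $x_5=x_2x_1^2=yx_3y^{-1}x_3$. Hence $y^{-1}\lambda_4y=x_3^{-1}$, and $z:=y^{-1}x_4y$ equals $y\lambda_3y$. So $x_3$ commutes with $\lambda_3$ and with $z$, and
\[ x_3^{r_1}\lambda_3^{r_2}=1=z^{s_1}x_3^{-s_2}. \]
Since $r_2=1$ or $s_1=1$, there is an element $c$ with $x_3=c^{r_2s_1}$, $\lambda_3=c^{-r_1s_1}$, and $z=c^{r_2s_2}$. Moreover $\gcd(r_2s_1,e)=1$.

The group is generated by $c$ and $w=y\lambda_3$, and $w^2=z\lambda_3=c^e$ is central. We have $x_5\lambda_5=w^{-1}x_3$ and $x_5=w^2(w^{-1}x_3)^2$, so the last surgery relation is
\[ w^{2(t_1-t_2)}(w^{-1}x_3)^f=1. \]
If $e=\pm1$, then $c$ is a power of $w$. If $f=\pm1$, then $c^{r_2s_1}$ and $c^e$ are both powers of $w$, and so $c$ is as well. In either case the group is cyclic. Written additively, its relations include $2w=ec$ and $t_2w=r_2s_1fc$, so it is trivial. The manifold is therefore $S^3$ by the Poincar\'e conjecture.
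\end{proof}

\begin{proposition}\label{prop:six}
The manifold $Y(T_{a,b},T_{\eps a,b})$ is integral surgery on a knot in $S^3$ when $\eps=1$ and $(a,b)=(3,2),(7,2)$, and when $\eps=-1$ and $(a,b)=(5,3),(8,3),(8,5),(13,5)$.
\end{proposition}

\begin{proof}
Up to rotation and reversal, the moves \eqref{eq:moves} give the following equivalences of cyclic sequences:
\begin{align*}
(3,2):&\quad(3,\tfrac12,-\tfrac12,-\tfrac32,0)\sim(\tfrac32,\tfrac12,-\tfrac12),\\
(7,2):&\quad(-3,2,\tfrac12,\tfrac12,\tfrac73,0)\sim(2,\tfrac12,\tfrac12,-\tfrac23)\sim(2,\tfrac12,\tfrac32,1,\tfrac13),\\
(5,3):&\quad(\tfrac52,\tfrac13,\tfrac25,3,1)\sim(\tfrac32,\tfrac13,\tfrac25,2)\sim(2,\tfrac12,-1,-\tfrac23,\tfrac25),\\
(8,3):&\quad(-\tfrac32,2,\tfrac13,\tfrac38,3,0)\sim(\tfrac32,2,\tfrac13,\tfrac38)\sim(2,\tfrac12,-1,-\tfrac58,\tfrac13),\\
(8,5):&\quad(-\tfrac32,2,\tfrac25,\tfrac38,2,-2,-1)\sim(-\tfrac12,2,\tfrac25,\tfrac38,2,-1)\sim(2,\tfrac12,3,\tfrac38,\tfrac25),\\
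(13,5):&\quad(\tfrac52,3,\tfrac25,\tfrac5{13},3,2,1)\sim(\tfrac32,3,\tfrac25,\tfrac5{13},3,1)\sim(2,\tfrac12,3,\tfrac25,\tfrac5{13}).
\end{align*}
The first is trivial by Lemma~\ref{lem:three}. The others are trivial by Lemma~\ref{lem:five}, with $f=-1$ and with $e=-1,1,3,-1,-1$ respectively.

Deleting the last entry of each initial sequence and slam-dunking gives the open chains
\begin{gather*}
(3,\tfrac12,-\tfrac12,-\tfrac32),\qquad(\tfrac73,\tfrac12,\tfrac12,\tfrac73),\qquad(\tfrac52,\tfrac13,\tfrac25,3),\\
(\tfrac83,\tfrac13,\tfrac38,3),\qquad(\tfrac83,\tfrac25,\tfrac38,\tfrac52),\qquad(\tfrac{13}5,\tfrac25,\tfrac5{13},\tfrac52).
\end{gather*}
By Lemma~\ref{lem:open} these describe the required manifolds up to orientation, which we can correct by mirroring the knot.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:minus} and \ref{thm:plus}]
The listed manifolds are surgeries by Proposition~\ref{prop:six} and \cite[Remark~1.5]{sz}.

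Conversely, suppose that $Y(T_{a,b},T_{\eps a,b})$ is Dehn surgery on a knot in $S^3$. Its incompressible torus is unique up to isotopy \cite[\S2]{sz}. So if $b\geq3$, it is not of the form $\pm Y(T_{l,lm-1},T_{2,-(2m-1)})$. The slope is then integral by \cite[Theorem~1.4]{sz}, and Theorem~\ref{thm:obstruction} applies.

It remains to consider $b=2$ and $\eps=1$. According to \cite[Theorem~1.7]{sz}, the manifold $Y(T_{2,2i+1},T_{2,2j+1})$ with $1\leq i\leq j$ can only be a surgery if $(i,j)$ is one of $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$, and $(3,3)$. Hence $a$ is $3$ or $7$.
\end{proof}

\end{document}
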